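\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsfonts, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\absconv}{absconv}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Almost symmetric projections]{Asymptotic estimates for the rank of almost symmetric projections of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{asymmetry} of a convex body $K\subset\R^n$ is the least $s$ such that $-K$ is contained in a translate of $sK$. Gluskin, Litvak and Tomczak-Jaegermann found a body with no almost symmetric projection of rank much larger than $\sqrt{n\log n}$. We prove that the square root is not the true threshold: for every $\varepsilon>0$ there is a body all of whose projections of rank at least
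$$n^{2/5+\varepsilon}$$
have asymmetry at least $n^{c(\varepsilon)}$.

We also determine the exact exponent for polytopes with at most $\exp(n^\alpha)$ vertices, $0<\alpha\le 1/5$. In this class the largest rank for which a projection of polylogarithmic asymmetry always exists is $n^{(1-\alpha)/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Much of asymptotic geometric analysis was first developed for unit balls of normed spaces, and it is often important to know whether central symmetry is really needed. For example, Dvoretzky's theorem holds for arbitrary convex bodies \cite{LM}. So does the quotient of subspace theorem \cite{MP}. The largest Banach--Mazur distance between two bodies in $\R^n$ is of order $n$, up to logarithmic factors, with or without symmetry \cite{BK}.

Results of this kind would have a common explanation if every body had an almost symmetric projection of large rank. A natural way to measure this is the \emph{Minkowski asymmetry}
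\begin{align}\label{def as}
\as(K):=\min\{s\ge 1 : -(K-z)\subset s(K-z)\mbox{ for some } z\in K\}.
\end{align}
It is a lower bound for the Banach--Mazur distance from $K$ to any centrally symmetric body. We refer to \cite{Gr,LS} for more information on this parameter. The problem is then to find \emph{the largest $k$ such that every convex body in $\R^n$ has a projection of rank $k$ with small asymmetry}.

Nasz\'odi \cite{Na}, extending a theorem of Alon and Milman \cite{AM}, showed that there is always a projection of rank $\exp(c\sqrt{\log n})$ which is close to a Euclidean ball or to a cross-polytope. In the other direction, Gluskin, Litvak and Tomczak-Jaegermann \cite{GLT} disproved the conjecture that $k$ can be taken proportional to $n$. Using the random method of Gluskin \cite{G1}, they obtained the following:

{\sl There is a convex body $K\subset\R^n$ such that every orthogonal projection $P$ of rank $k$ satisfies
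\begin{align}\label{GLT}
\as(PK)\ge \frac{c\,k}{\sqrt{n\log n}},
\end{align}
where $c>0$ is an absolute constant.}

The order $\sqrt n$ is familiar in this context. It is also the dimension of the cubes which Figiel and Johnson \cite{FJ} found in large subspaces of $\ell_\infty^n$. As far as we know, no body has been found for which asymmetry is forced at a smaller power of $n$. Our main result shows that such bodies exist.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $c(\varepsilon)>0$ with the following property. For all large $n$ there is a convex body $K\subset\R^n$ such that
\begin{align*}
\as(PK)\ge n^{c(\varepsilon)}
\end{align*}
for every orthogonal projection $P$ of rank at least $n^{2/5+\varepsilon}$.
\end{theorem}

In particular, there is a gauge $\varphi$ on $\R^n$ such that every subspace of dimension at least $n^{2/5+\varepsilon}$ contains a vector $x\neq0$ with $\varphi(-x)\ge n^{c(\varepsilon)}\varphi(x)$.

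The body is a random polytope, and the gain over \eqref{GLT} is governed by its number of vertices. Theorem~\ref{main} is the case $\alpha=1/5$ of the next statement.

\begin{theorem}\label{vertices}
Let $0<\alpha\le 1/5$ and $\varepsilon>0$. There is $c=c(\alpha,\varepsilon)>0$ such that, for all large $n$, some $n$-dimensional polytope $K$ with at most $\exp(n^\alpha)$ vertices satisfies $\as(PK)\ge n^c$ for every orthogonal projection $P$ of rank at least $n^{(1-\alpha)/2+\varepsilon}$.
\end{theorem}

We also prove that this exponent cannot be lowered.

\begin{theorem}\label{positive}
Every $n$-dimensional polytope $K$ with $M$ vertices has an orthogonal projection of rank at least
$$\left\lfloor\frac{c}{\log^5 n}\sqrt{\frac{n}{\log M}}\right\rfloor$$
whose asymmetry is at most $C\log^2 n$. Here $c,C>0$ are absolute constants.
\end{theorem}

\begin{corollary}
Let $k(n,M)$ be the largest $k$ such that every $n$-dimensional polytope with at most $M$ vertices has a projection of rank $k$ and asymmetry at most $C\log^2n$. Then, for $0<\alpha\le1/5$,
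\begin{align*}
k\big(n,\exp(n^\alpha)\big)=n^{(1-\alpha)/2+o(1)}.
\end{align*}
\end{corollary}

We do not determine the optimal exponent when the number of vertices is unrestricted, and we do not claim that it is $2/5$.

To prove Theorem~\ref{vertices} we start from a Gluskin polytope. A net and volume argument, in the spirit of \cite{G1,GLT}, shows that an almost symmetric projection must keep some of its vertices unusually long. The new ingredient is a second set of vertices. These are weighted averages of the original ones over two generations of random sets, and they turn the presence of long projected vertices into asymmetry.

Theorem~\ref{positive} is related, by duality, to Pisier's dichotomy problem on cubes in subspaces of $\ell_\infty^M$, which is the subject of the recent preprint \cite{PD}. From that work we take the idea of growing a zonotope out of half-differences of points in opposite caps, while keeping track of the midpoints. We carry it out with transport and entropy estimates, which give the exponent that we need.

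\section{Preliminaries}

We write $a\ll b$ if $a\le Cb$ for an absolute constant $C$. The letters $c,C$ denote positive absolute constants which may change from line to line. We set $[N]=\{1,\dots,N\}$, and $|\cdot|$ stands for the Euclidean norm, the cardinality or the volume, according to the context. The unit ball of $\ell_p^n$ is $B_p^n$, and $P_F$ is the orthogonal projection onto the subspace $F$. For a symmetric operator $T$, the inequality $T\le t$ means that all its eigenvalues are at most $t$. The support function of $K$ is $h_K(x)=\max_{y\in K}\ip{x}{y}$.

\begin{remark}\label{basic}
The following facts are immediate from \eqref{def as}.
\begin{enumerate}
\item The asymmetry is an affine invariant. Hence orthogonal projections of rank $k$ may be replaced by linear maps onto $\R^k$.
\item If $\as(P_EK)\le s$, then $E$ has a subspace of codimension at most one on which $h_K(-x)\le s\,h_K(x)$. Indeed, take the vectors of $E$ orthogonal to the centre $z$.
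\end{enumerate}
\end{remark}

We will use the volume estimate of \cite{BF,CP,G2}: {\sl if $y_1,\dots,y_M\in\rho B_2^d$, then their absolute convex hull satisfies}
\begin{align}\label{volume}
|\absconv\{y_1,\dots,y_M\}|^{1/d}\ll\frac{\rho\sqrt{\log(2M)}}{d}.
\end{align}

Besides Hoeffding's inequality, we need two tail bounds. If $S$ is a sum of independent random variables with values in $[0,1]$, Chernoff's inequality gives
\begin{align}\label{chernoff}
\P\{S\ge t\}\le 2^{-t}\quad\mbox{for } t\ge 6\,\E S.
\end{align}
If $Y_j$ are independent centred random vectors in a Hilbert space, with $|Y_j|\le b$ and $\sum\E|Y_j|^2\le\sigma^2$, the vector form of Bernstein's inequality \cite{Pi} gives
\begin{align}\label{bernstein}
\P\Big\{\Big|\sum Y_j\Big|>C(\sigma\sqrt t+bt)\Big\}\le 2e^{-t}\quad\mbox{for } t>0.
\end{align}

The remaining facts are only used in Section~\ref{sec upper}. Let $\gamma$ be the standard Gaussian measure, $g$ a vector with law $\gamma$, and $D(\cdot\|\cdot)$ the relative entropy. Suppose that $\mu$ has a log-concave density with respect to $\gamma$. Then $1$-Lipschitz functions have variance at most $1$ under $\mu$, and the quadratic transportation distance satisfies Talagrand's inequality \cite{Ta,OV},
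\begin{align}\label{talagrand}
W_2(\nu,\mu)^2\le 2D(\nu\|\mu)\quad\mbox{for every probability measure }\nu.
\end{align}
If $(X,X')$ is a coupling which is optimal for $W_2$, McCann's displacement convexity \cite{Mc} yields
\begin{align}\label{mccann}
D\big(\tfrac12(X+X')\,\|\,\gamma\big)\le\tfrac12D(X\|\gamma)+\tfrac12D(X'\|\gamma).
\end{align}

For Sudakov's and Urysohn's inequalities and for the $\ell$-position we refer to \cite{AGM}. By the theorems of Figiel--Tomczak-Jaegermann and Pisier, after a linear change of variables any norm on $\R^n$, with unit ball $B$, satisfies
\begin{align}\label{ell}
\E\|g\|=1,\qquad \E\,h_B(g)\ll n\log n.
\end{align}
In this position, let $Z$ be a random vector in a subspace $H$ of dimension $d\ge n/2$, with differential entropy $\mathrm{Ent}(Z)$. Then
\begin{align}\label{entropy norm}
\E\|Z\|\ge\frac{c}{\log n}\,e^{\mathrm{Ent}(Z)/d}.
\end{align}
Indeed, comparison with the density proportional to $\exp(-d\|x\|/\E\|Z\|)$ gives $\mathrm{Ent}(Z)\le d+\log|B\cap H|+d\log\E\|Z\|$, and $|B\cap H|^{1/d}\ll\log n$ by Urysohn's inequality.

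\section{Lower bound for the asymmetry of projections}

We begin with the construction. Fix $0<\alpha\le1/5$ and an integer $I\ge5$. Throughout this section $n$ is large in terms of $\alpha$ and $I$. Set
\begin{gather*}
q=\lfloor n^{\alpha/(2I)}\rfloor,\qquad u=q^2,\qquad r=u^I,\qquad N=un,\\
k=\big\lceil u^5\sqrt{n/r}\,\big\rceil,\qquad \Lambda=\lceil k/u^3\rceil,\qquad L=\lceil u^4N/k\rceil.
\end{gather*}
Thus $u$ is a small power of $n$ and $n^\alpha/2\le r\le n^\alpha$. Since $r^5\le n$, we have
\begin{align}\label{parameters}
k\ge u^5r^2,\qquad \frac{n}{k^2}\le\frac{r}{u^{10}},\qquad \frac{rL}{N}\le\frac{2}{ur}.
\end{align}
We also need sizes and weights. Let $r_i=u^i$ for $0\le i\le I$ and $r_{I+1}=r$. Define $w_0<\dots<w_{I+1}$ by
$$w_{I+1}=u^{1/10},\qquad w_i=w_{i-1}^5,$$
and put $s=w_0$. Note that $s\ge n^{c(\alpha,I)}$.

A \emph{list} is a finite sequence of independent uniform elements of $[N]$. All the lists below are independent, and we identify a list with its set of entries when convenient. We define two generations of random subsets of $[N]$, called \emph{cells}.
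\begin{itemize}
\item Let $\Theta_1=[n^{100}]$. For each $\theta\in\Theta_1$ take a list $R_\theta$ of length $L$, and set $B_\theta=R_\theta$.
\item Let $\Theta_2=(\Theta_1\times[n])^{r/q}$. For each $\theta=(\theta_t,a_t)_{t\le r/q}\in\Theta_2$ take $r/q$ lists $R_{\theta,t}$ of length $qL$. Let $R_\theta$ be their concatenation, and set
$$B_\theta=\bigcup_{t\le r/q}\big(B_{\theta_t}\cap R_{\theta,t}\big).$$
\end{itemize}
In both cases $B_\theta\subset R_\theta$, and $R_\theta$ has length at most $rL$. We write $\Theta(i)=\Theta_1$ for $1\le i\le I$ and $\Theta(I+1)=\Theta_2$.

Let $g_1,\dots,g_N$ be independent centred Gaussian vectors in $\R^n$ with covariance $n^{-1}\mathrm{Id}$, independent of the cells. Our body $K$ is the convex hull of $0,g_1,\dots,g_N$ and of all the points
\begin{align}\label{polytope}
\frac{w_i}{r_i}\sum_{j\in A}g_j,\qquad 1\le i\le I+1,\quad \theta\in\Theta(i),\quad A\subset B_\theta,\quad |A|\le r_i.
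\end{align}
It has at most $(I+2)(N+1)^r\le\exp(3n^\alpha\log n)$ vertices.

With probability $1-o(1)$ we have
\begin{align}\label{gaussian}
\max_j|g_j|\le2,\qquad \sum_{j\le N}g_j\otimes g_j\le 9u,
\end{align}
by the usual bounds for Gaussian matrices, and also
\begin{align}\label{small cells}
|B_\theta|\le\Lambda\quad\mbox{for every }\theta\in\Theta_2.
\end{align}
To see \eqref{small cells}, condition on the first generation. The expected number of entries of $R_\theta$ which fall in the corresponding $B_{\theta_t}$ is at most $rL^2/N\le4ru^9n/k^2\le4r^2/u$, whereas $\Lambda\ge u^2r^2$. By \eqref{chernoff}, the claim fails with probability at most $n^{101r/q}2^{-\Lambda}=o(1)$.

Our main tool is a criterion for a subspace to contain an asymmetric direction. For $1\le i\le I+1$, a \emph{configuration of type $i$} consists of vectors $b_1,\dots,b_N\in B_2^n$, sets $A_1,\dots,A_p\subset[N]$ and vectors $v_{a,j}\in B_2^n$ ($a\le p$, $j\in A_a$). If $i\le I$ we ask that $p=1$ and $|A_1|=\lceil r_ik/u^3\rceil$. If $i=I+1$ we ask that $2\le p\le n$ and $|A_a|=\Lambda$, and the configuration also includes indices $\theta(1),\dots,\theta(p)\in\Theta_1$. With the notation
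$$H_l=\{j:|b_j|\ge1/w_l\},\qquad T_a=\frac1{|A_a|}\sum_{j\in A_a}v_{a,j}\otimes v_{a,j},$$
we require that
\begin{enumerate}[(C1)]
\item $\sum_{j\in H_l}b_j\otimes b_j\le r_l/u$ for $i\le l\le I+1$;
\item $\ip{b_j}{v_{a,j}}\ge w_{i-1}^{-2}$ for $a\le p$ and $j\in A_a$;
\item $T_a\le u^{-2}$ for $a\le p$, and $\frac1p\sum_aT_a\le u^2/k$.
\end{enumerate}
This notion does not involve the cells. We say that the configuration is \emph{adapted} to them if
$$|B_\theta\cap H_l|\le\Lambda\quad\mbox{for all } i\le l\le I+1\mbox{ and }\theta\in\Theta(l),$$
and if, in the case $i=I+1$, we also have $A_a\subset B_{\theta(a)}$ for every $a$. Finally, $h_b$ denotes the support function of the polytope defined in the same way as $K$, with $b_j$ in place of $g_j$.

\begin{proposition}\label{main prop}
With probability $1-o(1)$ the cells have the following property. For every adapted configuration there is a vector $x$ in the span of the $v_{a,j}$ such that
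$$h_b(x)>s\,h_b(-x).$$
\end{proposition}

The proof rests on two lemmas, in which a configuration of type $i$ is fixed and the lists are random. We first attach to the configuration a set of indices $\Theta^*$ and test vectors $x_\theta$, $\theta\in\Theta^*$. Prolong every list to an infinite sequence of independent uniform elements.
\begin{itemize}
\item If $i\le I$, let $\Theta^*=\Theta_1$. For $\theta\in\Theta^*$ we \emph{select} the first $r_i$ entries of the prolonged $R_\theta$ which lie in $A_1$.
\item If $i=I+1$, let $\Theta^*$ consist of the indices $\theta=(\theta(a_t),a_t)_{t\le r/q}$ with $a_t\in[p]$. For each $t$ we select the first $q$ entries of the prolonged $R_{\theta,t}$ which lie in $A_{a_t}$.
\end{itemize}
In both cases $|\Theta^*|\ge n^{100}$ and $r_i$ entries are selected. An entry $j$ selected from $A_a$ contributes the vector $v_{a,j}-\bar v_a$, where $\bar v_a$ is the average of $v_{a,j}$ over $A_a$. We let $x_\theta$ be the sum of these $r_i$ contributions. Observe that $x_\theta$ depends only on the lists of the index $\theta$.

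We say that a set $B\subset[N]$ is \emph{$l$-heavy for $\theta$} if
$$\sum_{j\in B\cap H_l}\ip{b_j}{x_\theta}^2>\frac{r_l}{\sqrt q}.$$
Let $\lambda=C\log^3n$, with $C$ large enough. We call $\theta$ \emph{good} if its selected entries are distinct, they occur in the lists before prolongation, and
\begin{gather}
|x_\theta|^2\le ur_i,\qquad \ip{b_j}{x_\theta}^2\le3\lambda|b_j|^2\quad\mbox{for all } j\in[N],\label{good1}\\
\sum_{j\text{ selected}}\ip{b_j}{x_\theta}\ge\frac{r_i}{2w_{i-1}^2},\qquad \sum_{j\in R_\theta\cap H_i}\min\{\ip{b_j}{x_\theta},0\}^2\le\frac{r_i}{\sqrt q}.\label{good2}
\end{gather}

\begin{lemma}\label{one test}
Let $\theta$ be uniform on $\Theta^*$ and independent of the lists. Then $\theta$ is good with probability $1-o(1)$. Moreover, if $l\ge i$ and $B$ is a fixed set with $|B\cap H_l|\le\Lambda$, then $B$ is $l$-heavy for $\theta$ with probability at most $n^{-20}$.
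\end{lemma}

\begin{proof}
Write $x=x_\theta$. Given $\theta$, the selected entries are independent and uniform on their sets $A_a$. So the contributions are independent, centred and of norm at most $2$. The covariance of $x$ is then dominated by $S$, where $S=r_iT_1$ if $i\le I$ and $S=q\sum_tT_{a_t}$ if $i=I+1$.

Let $Q$ be a fixed positive semidefinite operator. By \eqref{bernstein}, outside an event of probability $n^{-21}$,
$$\ip{Qx}{x}\ll\log^2n\,\big(\tr(QS)+\|Q\|\big).$$
By (C3), $\E\tr(QS)\le r_iu^2\tr Q/k$. If $i\le I$, the operator $S$ is not random. If $i=I+1$, the $a_t$ are independent and $\tr(QT_a)\le\min\{\|Q\|,u^{-2}\tr Q\}$, so we can apply \eqref{chernoff} to $\tr(QS)$. In both cases, with probability at least $1-n^{-20}$,
\begin{align}\label{quadratic}
\ip{Qx}{x}\le\lambda\Big(\frac{r_iu^2}{k}\tr Q+\|Q\|+q\min\{\|Q\|,u^{-2}\tr Q\}\Big).
\end{align}
For $Q=\sum_{j\in B\cap H_l}b_j\otimes b_j$ we have $\tr Q\le2k/u^3$, and $\|Q\|\le r_l/u$ by (C1). The right-hand side of \eqref{quadratic} is then at most $4\lambda r_l/q\le r_l/\sqrt q$, which proves the second assertion. The choices $Q=b_j\otimes b_j$, together with $\E|x|^2\le r_i$, show that \eqref{good1} holds with probability $1-o(1)$.

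The expected number of entries of a list which lie in its set $A_a$ is at least $u$ times the number that we select from it. By the lower tail bound for the binomial distribution, no prolongation is needed with probability $1-o(1)$. Two selected entries coincide with probability at most $r^2u^3/k=o(1)$.

It remains to check \eqref{good2}. For an entry $j$ selected from $A_a$, write $\ip{b_j}{x}=\ip{b_j}{v_{a,j}}+e$. The error $e$ is the sum of $-\ip{b_j}{\bar v_a}$ and of the scalar products of $b_j$ with the other contributions. Condition on $a$ and $j$, and use the first part of (C3) for $\bar v_a$ and, when $i=I+1$, for the entries from the same list. Use the second part for the other entries. We get
$$\E e^2\le u^{-2}+qu^{-2}+r_iu^2/k\le1/u.$$
Hence, with probability $1-o(1)$, the squares of the $r_i$ errors add up to at most $r_i/q$. The sum of their absolute values is then at most $r_i/\sqrt q$. As $w_{i-1}^2\le u^{1/25}$, condition (C2) gives the first inequality in \eqref{good2}. It also shows that the selected entries contribute at most $r_i/q$ to the second sum.

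Now condition on $\theta$ and on the positions and values of the selected entries. Every other entry is uniform either on $[N]$ or on some $[N]\setminus A_a$, and $|A_a|\le N/2$. By (C1) and \eqref{parameters}, the expected contribution of these entries to the second sum is at most
$$\frac{2rL}{N}\cdot\frac{r_i}{u}\,\E|x|^2\le\frac{4r_i}{u^2}.$$
Markov's inequality finishes the proof.
\end{proof}

The next lemma produces a test vector which no other cell detects. Its probability of failure is small enough to allow a net argument.

\begin{lemma}\label{many tests}
Outside an event of probability $3e^{-n^5}$, the following holds. If the configuration is adapted, there is a good $\theta\in\Theta^*$ such that no cell $B_{\theta'}$, with $l\ge i$ and $\theta'\in\Theta(l)\setminus\{\theta\}$, is $l$-heavy for $\theta$.
\end{lemma}

\begin{proof}
Different indices have independent lists, $|\Theta^*|\ge n^{100}$, and $[N]$ has $2^N$ subsets. By Lemma~\ref{one test} and Hoeffding's inequality, each of the following statements fails with probability at most $e^{-n^5}$:
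\begin{enumerate}[(a)]
\item at least half of the indices in $\Theta^*$ are good;
\item for every $l\ge i$ and every $B\subset[N]$ with $|B\cap H_l|\le\Lambda$, the proportion of $\theta\in\Theta^*$ for which $B$ is $l$-heavy is at most $n^{-10}$.
\end{enumerate}

Call a pair of distinct indices $(\theta,\theta')$ a \emph{conflict} if $\theta\in\Theta^*$ is good and, for some $l\ge i$, we have $\theta'\in\Theta(l)$ and the whole list $R_{\theta'}$ is $l$-heavy for $\theta$. Fix $\theta,\theta',l$ and condition on the lists of $\theta$, assumed good. By \eqref{good1}, each entry of $R_{\theta'}$ adds at most $3\lambda$ to the sum which defines heaviness. By (C1) and \eqref{parameters}, the expected total is at most
$$\frac{rL}{N}\cdot\frac{r_l}{u}\,|x_\theta|^2\le\frac{2r_l}{u}.$$
So, by \eqref{chernoff}, $R_{\theta'}$ is $l$-heavy with probability at most $2^{-r_l/(3\lambda\sqrt q)}$. For $l\le I$ there are at most $n^{200}$ pairs, and $r_l\ge q^2$. For $l=I+1$ there are at most $n^{202r/q}$ pairs, and $r_l=r$. Therefore the expected number of conflicts is less than $1/e$.

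Conflicts which involve disjoint pairs of indices are independent events. Thus the probability that there are $n^5$ pairwise disjoint conflicts is at most $e^{-n^5}$. Suppose that there are fewer, and that (a) and (b) hold. Let $Z$ be the set of indices which occur in a maximal family of disjoint conflicts. Then $|Z|\le2n^5$, and every conflict meets $Z$.

Assume now that the configuration is adapted. Discard from $\Theta^*$ the elements of $Z$. Discard also every $\theta$ for which some $B_{\theta'}$, with $l\ge i$ and $\theta'\in Z\cap\Theta(l)$, is $l$-heavy. By (b), the proportion of discarded indices is at most $2n^{-95}+2(I+1)n^{-5}$. By (a), a good index remains. It has the required property, because $B_{\theta'}\subset R_{\theta'}$ and it is in conflict with no index outside $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main prop}]
Divide the configurations into classes, so that within a class the type, the number $p$, the sets $A_a$ and $H_l$ and the indices $\theta(a)$ are the same, and corresponding vectors are at distance at most $n^{-5}$. A configuration has at most $2nN$ vectors and $N\le n^{6/5}$, so $e^{n^4}$ classes suffice. Fix a representative of each class. With probability $1-o(1)$, the conclusion of Lemma~\ref{many tests} holds for all the representatives.

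Whether a configuration is adapted depends only on its class. Consider an adapted representative of type $i$, take $\theta$ from Lemma~\ref{many tests}, and let $x=x_\theta$. The selected entries form a subset of $B_\theta$ of size $r_i$. By \eqref{good2},
\begin{align}\label{plus}
h_b(x)\ge\frac{w_i}{2w_{i-1}^2}=\frac{w_{i-1}^3}{2}.
\end{align}

We now bound the scalar product of $-x$ with each point which defines $h_b$. For the points $b_j$, and for the averages with weight $w_l$, $l<i$, it is at most $w_{i-1}\sqrt{3\lambda}$ by \eqref{good1}. Let $l\ge i$, $\theta'\in\Theta(l)$ and $A\subset B_{\theta'}$ with $|A|\le r_l$. For $j\notin H_l$, \eqref{good1} gives $|\ip{b_j}{x}|\le\sqrt{3\lambda}/w_l$. On $A\cap H_l$ we apply the Cauchy--Schwarz inequality, using \eqref{good2} if $\theta'=\theta$ and $l=i$, and Lemma~\ref{many tests} if $\theta'\ne\theta$. In these cases we obtain
\begin{align}\label{minus0}
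-\frac{w_l}{r_l}\sum_{j\in A}\ip{b_j}{x}\le\sqrt{3\lambda}+w_lq^{-1/4}\le\sqrt{3\lambda}+1.
\end{align}

There remains the case $\theta'=\theta$ and $i<l\le I$. To cover it, we add to the definition of a good index the requirement that
\begin{align}\label{good3}
\sum_{j\in R_\theta\cap H_l}\min\{\ip{b_j}{x_\theta},0\}^2\le\frac{r_l}{\sqrt q}\quad\mbox{for every } l\ge i.
\end{align}
This also holds with probability $1-o(1)$, by the last two paragraphs of the proof of Lemma~\ref{one test}: the selected entries contribute at most $r_i/q\le r_l/q$, and by (C1) the others contribute at most $4r_l/u^2$ in expectation. So both lemmas hold with the stronger definition, and \eqref{minus0} is valid in every case. Altogether,
\begin{align}\label{minus}
h_b(-x)\le2\sqrt{3\lambda}\,w_{i-1}.
\end{align}

For any other configuration in the same class, form $x$ from the same selected entries. Each $\ip{b_j}{x}$ changes by at most $4rn^{-5}$, so $h_b(\pm x)$ changes by less than $1$. Since $w_{i-1}\ge s$ and $s$ is a power of $n$, inequalities \eqref{plus} and \eqref{minus} give $h_b(x)>s\,h_b(-x)$.
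\end{proof}

To apply Proposition~\ref{main prop} we need condition (C1). It will come from the next lemma, which is the part of the argument in the style of Gluskin. For a subspace $F$ we write
$$\rho(F)=\max_{j\le N}|P_Fg_j|.$$

\begin{lemma}\label{gluskin}
With probability $1-o(1)$, every subspace $F$ of dimension at least $k/2$ on which $h_K(-x)\le s\,h_K(x)$ satisfies
$$\rho(F)\ge\frac{k}{u\sqrt n}.$$
\end{lemma}

\begin{proof}
Assume \eqref{gaussian}, and suppose that $F$ violates the statement. Passing to a subspace, we may assume that $F$ has dimension $d=\lceil k/2\rceil$. Identify $P_F$ with a map $T:\R^n\to\R^d$ of norm one. Let $W=u^{1/5}\ge sw_{I+1}$. Since $-TK\subset sTK$, for every $i\in[N]$ we can write
$$-Tg_i=\sum_jc_{ij}Tg_j,\qquad c_{ij}\ge0,\quad\sum_jc_{ij}\le W.$$
Moving the term $j=i$ to the left and dividing by $1+c_{ii}$, we may assume that $c_{ii}=0$.

Keep each index independently with probability $1/(8W)$. By Markov's inequality, a kept index $i$ has $\sum_{j\text{ kept}}c_{ij}\le1/2$ with probability at least $3/4$. So there is $J\subset[N]$ with $|J|\ge N/(16W)$ and $\sum_{j\in J}c_{ij}\le1/2$ for all $i\in J$. The bodies $U=\absconv\{Tg_i:i\in J\}$ and $V=\absconv\{Tg_j:j\notin J\}$ satisfy $U\subset\frac12U+WV$. Hence $U\subset2WV$.

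Take an $n^{-3}$-net, in the operator norm, of the maps $\R^n\to\R^d$ of norm at most one, with at most $(3n^3)^{nd}$ elements. Let $T'$ be an element of the net close to $T$, and put $\rho=2k/(u\sqrt n)$. Then $|T'g_j|\le\rho$ for all $j$, and
\begin{align}\label{inclusion}
T'g_i\in3W\absconv\big(\{T'g_j:j\notin J\}\cup\{\rho e_1,\dots,\rho e_d\}\big)\quad\mbox{for all } i\in J,
\end{align}
where the multiples of the basis vectors absorb the error of approximation.

Fix $T'$ and $J$, and condition on the $g_j$, $j\notin J$, with $|T'g_j|\le\rho$. We only need those $T'$ whose singular values are at least $1/2$, and for them the density of $T'g_i$ is at most $(C\sqrt n)^d$. By \eqref{volume}, each inclusion in \eqref{inclusion} has probability at most
$$\Big(\frac{CW\rho\sqrt{n\log n}}{d}\Big)^d\le e^{-d}.$$
These inclusions are conditionally independent. The union bound over $T'$ and $J$ gives $(3n^3)^{nd}\,2^Ne^{-dN/(16W)}$, which tends to zero because $N/W=u^{4/5}n$ and $d/W\to\infty$.
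\end{proof}

Theorem~\ref{vertices} follows from the next result, applied with a slightly smaller $\alpha$ and with $I$ large. Indeed, $k+1\le3n^{(1-\alpha)/2+5\alpha/I}$, and $K$ has at most $\exp(3n^\alpha\log n)$ vertices.

\begin{theorem}\label{main proba}
With probability $1-o(1)$, the random polytope $K$ satisfies $\as(P_EK)>s$ for every subspace $E$ of dimension at least $k+1$.
\end{theorem}

\begin{proof}
Assume that \eqref{gaussian}, \eqref{small cells} and the conclusions of Proposition~\ref{main prop} and Lemma~\ref{gluskin} hold. Suppose that $\as(P_EK)\le s$. By Remark~\ref{basic}~(2), there is a subspace of dimension $k$ on which
\begin{align}\label{symmetric}
h_K(-x)\le s\,h_K(x).
\end{align}
As long as it is possible, pass to a subspace of codimension at most $k/q$ in the current one on which $\rho$ is at most half as large. By Lemma~\ref{gluskin} and \eqref{gaussian}, this can be done at most $\log_2n$ times, and the dimension stays above $3k/4$. We arrive at a subspace $F_0$ such that
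\begin{align}\label{stable}
\rho(F)>\rho(F_0)/2\quad\mbox{for every } F\subset F_0\mbox{ of codimension at most } k/q.
\end{align}
From now on codimensions are taken in $F_0$. For $F\subset F_0$ put
$$b_j(F)=P_Fg_j/\rho(F_0),\qquad H_l(F)=\{j:|b_j(F)|\ge1/w_l\}.$$
The sets $H_l(F)$ increase with $l$ and with $F$. By \eqref{gaussian}, Lemma~\ref{gluskin} and \eqref{parameters},
\begin{align}\label{bessel}
\sum_{j\le N}b_j(F)\otimes b_j(F)\le\frac{9u^3n}{k^2}\le\frac ru.
\end{align}
For $b_j=b_j(F)$ we have $h_b=h_K/\rho(F_0)$ on $F$. So, by \eqref{symmetric} and Proposition~\ref{main prop}, \emph{there is no adapted configuration with $b_j=b_j(F)$ and all $v_{a,j}\in F$}. We will use this repeatedly to contradict \eqref{stable}.

\medskip
\emph{Step 1. There is $G\subset F_0$ of codimension at most $k/u$ such that $|B_\theta\cap H_I(G)|\le\Lambda$ for every $\theta\in\Theta_1$.}

Suppose not. Let $\beta=r/(u\Lambda)$ and $p=\lceil\beta k/u\rceil$. Then $\beta\le u^{-2}$ and $2\le p\le n$. We build a configuration of type $I+1$ with $b_j=b_j(F_0)$. Assume that $T_1,\dots,T_{a-1}$ have been defined, for some $a\le p$. Let $F_a\subset F_0$ be spanned by the eigenvectors of $T_1+\dots+T_{a-1}$ with eigenvalue at most $\beta$ (for $a=1$ this is all of $F_0$). Each $T$ has trace at most one, so the codimension of $F_a$ is at most $(p-1)/\beta\le k/u$. Hence there are $\theta(a)\in\Theta_1$ and $A_a\subset B_{\theta(a)}\cap H_I(F_a)$ with $|A_a|=\Lambda$. Put $v_{a,j}=b_j(F_a)$.

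Then $\ip{b_j}{v_{a,j}}=|v_{a,j}|^2\ge w_I^{-2}$, which is (C2). By \eqref{bessel}, $T_a\le\beta$. The operator $T_a$ is supported on $F_a$, which is invariant under $T_1+\dots+T_{a-1}$. By induction, $T_1+\dots+T_a\le2\beta$. Therefore $\frac1p\sum_aT_a\le2u/k$, and (C3) holds. Condition (C1) follows from \eqref{bessel}, and the configuration is adapted by \eqref{small cells}. This is impossible.

\medskip
\emph{Step 2. For $i=I,I-1,\dots,0$ there is $G_i\subset G$ of codimension at most $(I-i+1)k/u$ such that}
\begin{align}\label{induction}
\sum_{j\in H_l(G_i)}b_j(G_i)\otimes b_j(G_i)\le\frac{r_l}{u}\quad\mbox{for } i\le l\le I+1.
\end{align}

By \eqref{bessel} we can take $G_I=G$. Suppose that $G_i$ has been found, with $i\ge1$, and write $b_j=b_j(G_i)$. We claim that
$$|H_{i-1}(G_i)|<r_ik/u^3.$$
Otherwise choose $A_1\subset H_{i-1}(G_i)$ of size $\lceil r_ik/u^3\rceil$ and let $v_{1,j}=b_j$. Conditions (C1) and (C2) are clear. Since $A_1\subset H_i(G_i)$, inequality \eqref{induction} gives $T_1\le u^2/k$, and hence (C3). This configuration of type $i$ is adapted, by Step 1 and \eqref{small cells}, which is impossible.

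By the claim, the operator $\sum_{j\in H_{i-1}(G_i)}b_j\otimes b_j$ has trace at most $r_{i-1}k/u^2$. So at most $k/u$ of its eigenvalues exceed $r_{i-1}/u$. Let $G_{i-1}\subset G_i$ be spanned by the remaining eigenvectors. The inequalities in \eqref{induction} are inherited by subspaces, so $G_{i-1}$ is as required.

\medskip
Finally, \eqref{induction} with $i=l=0$ shows that $|b_j(G_0)|\le u^{-1/2}$ for $j\in H_0(G_0)$. For the other indices, $|b_j(G_0)|<1/s$. Thus $\rho(G_0)\le\rho(F_0)/2$. But the codimension of $G_0$ is at most $(I+1)k/u\le k/q$, which contradicts \eqref{stable}.
\end{proof}

\section{Upper bounds for polytopes}\label{sec upper}

We now show that Theorem~\ref{vertices} is sharp. Let $K$ be an $n$-dimensional polytope with $M$ vertices, translated so that the origin is an interior point. Let $V$ consist of the vertices and their negatives, and consider the norm
$$\|x\|=\max_{f\in V}\ip{f}{x}.$$
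By Remark~\ref{basic}~(1) we may assume \eqref{ell}. Put $R=\log(2M)+C\log^2n$, with $C$ large enough, and $m=\lfloor\sqrt{n/R}\rfloor$. We may suppose that $m\ge1$, since otherwise there is nothing to prove.

\begin{proposition}\label{zonotope}
There are random vectors $\xi_1,\dots,\xi_m$ such that
$$\E\max_{f\in V}\sum_{i\le m}|\ip{f}{\xi_i}|\ll\log n\qquad\mbox{and}\qquad\E\|\xi_i\|\ge\frac{c}{\log n}\quad(i\le m).$$
\end{proposition}

\begin{proof}
In this proof $p$ runs over the powers of two from $1$ to the first one which exceeds $\log(2M)$. There are at most $C\log n$ of them. By Sudakov's inequality, $V$ has a Euclidean $C/\sqrt p$-net with at most $e^p$ points, and for the last $p$ we take $V$ itself. Taking differences of successive approximations, we obtain symmetric sets
$$V_p\subset\frac{C}{\sqrt p}B_2^n,\qquad|V_p|\le e^{3p},\qquad\mbox{with}\quad V\subset\sum_pV_p.$$

We construct the $\xi_i$ one at a time, together with $z_i=\xi_i+g_i/\sqrt m$. Here $g_i$ is a standard Gaussian vector, independent of $\xi_i$ and of everything chosen before it. After $j$ steps, $0\le j\le m$, define
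$$\psi_{p,j}(x)=\frac1p\log\sum_{v\in V_p}e^{p\ip vx}\prod_{i\le j}\Big(\cosh(p\ip v{z_i})\,e^{-p^2|v|^2/(2m)}\Big),\qquad\psi_j=\sum_p\psi_{p,j}.$$
Each $\psi_{p,j}$ is even, convex, $C$-Lipschitz and bounded below by $-C$. With $\beta=n/\log n$, set
$$\Phi_j=\min_\mu\Big\{\beta\int\psi_j\,d\mu+D(\mu\|\gamma)\Big\}.$$
The minimum over probability measures is attained at the measure $\mu_j$ proportional to $e^{-\beta\psi_j}\gamma$. By Jensen's inequality $\int\psi_{p,0}\,d\gamma\le C$, so $\Phi_0\le Cn$.

\medskip
\emph{The inductive step.} Condition on the first $j<m$ steps. Let $\nu_p$ be the probability on $V_p$ proportional to
$$U_{p,j}(v)=\exp\Big(\sum_{i\le j}\min\{1,p|\ip v{\xi_i}|\}\Big).$$
The operator $\sum_p\int v\otimes v\,d\nu_p$ has trace at most $C$. So there is a subspace $H$ of dimension $\lceil n/2\rceil$ such that
\begin{align}\label{spread}
\int\ip vx^2\,d\nu_p(v)\ll|x|^2/n\quad\mbox{for all } x\in H\mbox{ and all } p.
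\end{align}

Let $X$ have law $\mu_j$, and put $W=P_{H^\perp}X$ and $Y=(\lfloor n\psi_{p,j}(X)\rfloor)_p$. Let $X'$ be a conditionally independent copy of $X$ given $(W,Y)$. Choose $f\in V$ with $\ip f{X-X'}=\|X-X'\|$. Every coordinate of $Y$ is an integer variable of variance at most $Cn^2$, and so has entropy at most $C\log n$. Hence the Shannon entropy of $(Y,f)$ is at most $R$.

By the chain rule, the conditional differential entropy of $P_HX$ given $W$ is at least $-D(\mu_j\|\gamma)$. Conditioning on $Y$ lowers it by at most $R\le n$. The entropy of $X-X'\in H$ is at least what remains, so \eqref{entropy norm} gives
\begin{align}\label{far}
\E\ip f{X-X'}\ge\frac{c}{\log n}\,e^{-2D(\mu_j\|\gamma)/n}.
\end{align}

We now change the coupling. Given $(W,Y,f)$, we keep the conditional laws of $X$ and $X'$ and couple them optimally for $W_2$. This does not affect \eqref{far}. Both vectors still have law $\mu_j$, and they share the values of $W$ and $Y$. Define
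$$\xi_{j+1}=\tfrac12(X-X')\in H,\qquad Z=\tfrac12(X+X').$$
On average, the relative entropy of the law of $X$ given $(W,Y,f)$ with respect to its law given $W$ is at most $R$. The same is true of $X'$. The law given $W$ has a log-concave density with respect to the Gaussian measure on the fibre. Applying \eqref{talagrand} and \eqref{mccann} on each fibre, and then the chain rule and the convexity of relative entropy, we obtain
\begin{align}\label{transport}
\E|\xi_{j+1}|^2\le2R,\qquad D(Z\|\gamma)\le D(\mu_j\|\gamma)+R.
\end{align}

We test $\Phi_{j+1}$ on the conditional law of $Z$ given $z_{j+1}$. The mutual information between $Z$ and $z_{j+1}$ is at most that between $\xi_{j+1}$ and $z_{j+1}$, which is at most $\frac m2\E|\xi_{j+1}|^2\le mR$. So the average relative entropy of this conditional law with respect to $\gamma$ is at most $D(\mu_j\|\gamma)+R+mR$. On the other hand, averaging over $g_{j+1}$ only,
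$$\E\Big(e^{p\ip vZ}\cosh(p\ip v{z_{j+1}})\,e^{-p^2|v|^2/(2m)}\Big)=\tfrac12\big(e^{p\ip vX}+e^{p\ip v{X'}}\big).$$
By Jensen's inequality, and because $X$ and $X'$ share the value of $Y$,
$$\E\psi_{p,j+1}(Z)\le\E\max\{\psi_{p,j}(X),\psi_{p,j}(X')\}\le\int\psi_{p,j}\,d\mu_j+\frac1n.$$
Therefore the conditional expectation of $\Phi_{j+1}$ is at most $\Phi_j+CmR$.

\medskip
\emph{The estimates.} Since $m^2R\le n$, we have $\E\Phi_j\le Cn$ for all $j\le m$. As $\psi_j\ge\psi_j(0)\ge-C\log n$, it follows that
$$\E D(\mu_j\|\gamma)\le Cn,\qquad\E\psi_m(0)\le C\log n.$$
The first bound, \eqref{far} and Jensen's inequality give $\E\|\xi_i\|\ge c/\log n$.

For the other assertion, we use $|t|\ll\min\{1,|t|\}+\log\cosh(t/2)$ and the convexity of $\log\cosh$. For $v\in V_p$ they give
$$p\sum_{i\le m}|\ip v{\xi_i}|\ll\log U_{p,m}(v)+\sum_{i\le m}\log\cosh(p\ip v{z_i})+\sum_{i\le m}\log\cosh\frac{p\ip v{g_i}}{\sqrt m}.$$
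We bound the maximum of each term over $V_p$. By \eqref{spread}, \eqref{transport} and the inequality $e^t\le1+2t$ on $[0,1]$, every step increases $\E\log\sum_vU_{p,j}(v)$ by at most $Cp\sqrt{R/n}\le Cp/m$. So the expected maximum of the first term is at most $Cp$. The second term is at most $p(\psi_{p,m}(0)+C)$, by definition. The expected maximum of the third is at most $\log\sum_ve^{p^2|v|^2/2}\le Cp$. Dividing by $p$ and summing over $p$ concludes the proof.
\end{proof}

The last step is a standard selection of an almost diagonal submatrix, followed by a pairing of the coordinates.

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $\delta=c/\log^2n$, with $c$ small enough. By Proposition~\ref{zonotope}, after rescaling a suitable outcome, there are vectors $\xi_1,\dots,\xi_m$ with
$$\max_{f\in V}\sum_i|\ip f{\xi_i}|=1,\qquad\sum_i\|\xi_i\|\ge2\delta m.$$
Since $\|\xi_i\|\le1$, at least $\delta m$ indices satisfy $\|\xi_i\|\ge\delta$. For each of them, after changing the sign of $\xi_i$ if necessary, there is a vertex $y_i$ of $K$ with $\ip{y_i}{\xi_i}\ge\delta$. Keep each such index independently with probability $\delta/4$. By Markov's inequality we find a set $J$ with $|J|\ge\delta^2m/8$ and
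$$\sum_{l\in J\setminus\{i\}}|\ip{y_i}{\xi_l}|\le\delta/2\quad\mbox{for every } i\in J.$$

Form $d=\lfloor|J|/2\rfloor$ disjoint pairs $(i_t,i_t')$ in $J$, and define $T:\R^n\to\R^d$ by
$$Ty=\big(\ip y{\xi_{i_t}-\xi_{i'_t}}\big)_{t\le d}.$$
Then $TK\subset B_1^d$. Moreover, $Ty_{i_t}$ is within $\ell_1$-distance $\delta/2$ of $\tau e_t$ for some $\tau\ge\delta$, and the same holds for $Ty_{i'_t}$ with $-e_t$. Hence $h_{TK}(x)\ge\frac\delta2\|x\|_\infty$, that is,
$$\tfrac\delta2B_1^d\subset TK\subset B_1^d.$$
Thus $\as(TK)\le2/\delta\ll\log^2n$. Finally, $M>n$ implies $R\ll\log M\log n$, which gives the stated bound on the rank $d$.
\end{proof}

\end{document}
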